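\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Sc}[2]{\langle #1,#2\rangle}
\newcommand{\ses}[3]{0\rightarrow #1\rightarrow #2\rightarrow #3\rightarrow 0}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
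\numberwithin{equation}{section}

\begin{document}

\title[Quiver Grassmannians of type $\widetilde D_n$]{Quiver Grassmannians of type $\widetilde D_n$:\\ a short proof of the Schubert decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorscheid and Weist proved that every indecomposable representation of a quiver of type $\widetilde D_n$ has an ordered basis for which all non-empty Schubert cells of its quiver Grassmannians are affine spaces. We give a short proof that treats all orientations at once and needs no Schubert systems and no list of coefficient quivers. The basis is obtained from the kernels of the homomorphisms into a fixed tube. The same argument yields their formulae for the $F$-polynomials.
\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section*{Introduction}

\noindent
Let $Q$ be a quiver of type $\widetilde D_n$ with any orientation, and let $M$ be a complex representation of $Q$. An ordered basis of $M$, which is the vertex set of an ordered coefficient quiver, cuts each quiver Grassmannian $\Gr_e(M)$ into Schubert cells $C^M_\beta$. For a general choice of $M$ and of the basis, these cells need not be affine spaces. The main theorem of Lorscheid and Weist \cite{LW2} says that for indecomposable $M$ there is a basis for which all non-empty cells are affine spaces. Their proof rests on the memoir \cite{LW1}, whose introduction asks for a shorter argument by representation theory. This note gives one. Apart from the standard structure of the category of representations of $Q$, it quotes only the Quillen--Suslin theorem, which is also used in \cite{LW2}.

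\subsection*{Connections to previous results}
In \cite{LW1}, the cells are computed from explicit coefficient quivers by the combinatorics of Schubert systems. This covers defect $-1$, the exceptional tubes and the simple objects of the homogeneous tubes. The remaining cases are deduced in \cite{LW2} from the map that Caldero and Chapoton \cite{CC} attach to a short exact sequence.

The closest work to ours is that of Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR}, extended to flags in \cite{Zh}. They construct affine pavings for the indecomposables of all affine quivers, using the Dynkin case and a study of irreducible morphisms. Their theorem does not assert that the paving is a Schubert decomposition. Their key observation is that the Caldero--Chapoton map is an affine bundle over an explicit image whenever the sequence spans its extension group. Our Lemma \ref{glue} is this observation written in Schubert coordinates, and we include its proof.

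What we add is a way to choose the sequences so that the lemma can be iterated within one ordered basis. There are two steps.
\begin{itemize}
\item We require the basis to be adapted to the kernels of \emph{all} homomorphisms into a fixed tube. This stronger statement follows from a single induction for all regular indecomposables and all indecomposables of defect $-1$ (Proposition \ref{small}). It replaces both \cite{LW1} and the analysis of the homogeneous tubes in \cite{LW2}.
\item In defect $-2$ we take a subrepresentation of defect $-1$ that is maximal in the order of the preprojective component. Then the lemma needs just one kernel of the above kind. This replaces the classification of inner and outer subrepresentations in \cite{LW2}.
\end{itemize}
Chains and sequences of this shape already occur in \cite{LW2}. On a weighted projective line \cite{GL}, they correspond to the filtration of a line bundle by order of vanishing and to the extension bundles of \cite{KLM}. This picture guided the argument, but the proofs do not use it.

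\subsection*{Schubert decomposition}
Call an ordered basis of $M$ \emph{good} if every Schubert cell of every $\Gr_e(M)$ is empty or an affine space. The theorems are lettered as in \cite{LW2}.

\begin{thmA}
Every indecomposable representation $M$ of $Q$ has a good basis. In other words, $M$ has an ordered coefficient quiver such that, for all $e$, the decomposition $\Gr_e(M)=\coprod_\beta C_\beta^M$ consists of affine spaces and empty cells.
\end{thmA}

In defect $-2$ the basis has the following form.

\begin{thmB}
Let $B$ be an indecomposable of defect $-2$ that has a subrepresentation of defect $-1$. There are an exact sequence $\ses LBN$ with $L$ and $N$ indecomposable of defect $-1$, an embedding $\tau^{-1}L\subset N$, and good bases of $L$ and $N$ whose concatenation is a good basis of $B$. Over non-empty cells $C^L_{\beta}$ and $C^N_{\beta'}$, the cell $C^B_{\beta\cup\beta'}$ is empty if and only if $\beta=\emptyset$ and the span of $\beta'$ contains $\tau^{-1}L$.
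\end{thmB}

The hypothesis on $B$ can fail only if all $B_q$ have dimension at most $1$, in which case Theorem A is trivial. It does not appear in \cite{LW2}, but it is needed; see Remark \ref{counter}. We do not claim that our bases are those listed in \cite{LW1}, so we describe the empty cells by subrepresentations rather than by non-contradictory subsets.

\subsection*{Calculation of $F$-polynomials}
Write $F_M=\sum_e\chi(\Gr_e(M))x^e$. The $F$-polynomial of a simple object of a homogeneous tube does not depend on the tube, and we denote it by $F_\delta$. Define $F_{r\delta}$ by
\[
F_{-\delta}=0,\qquad F_0=1,\qquad F_{r\delta}=F_\delta F_{(r-1)\delta}-x^\delta F_{(r-2)\delta}.
\]
Thus $F_{r\delta}=(\lambda_+^{r+1}-\lambda_-^{r+1})/(\lambda_+-\lambda_-)$, where $\lambda_\pm$ are the roots of $\lambda^2-F_\delta\lambda+x^\delta$. We identify a positive real root $\alpha$ with its indecomposable and write $F_\alpha$ accordingly. Section \ref{fpoly}, which is not needed for Theorems A and B, recovers the formulae of \cite{LW2} without reflection functors.

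\begin{thmC}\leavevmode
\begin{enumerate}
\item Let $0=R_0\subset R_1\subset R_2\subset\cdots$ lie in a tube of rank $t$, where $R_j$ is indecomposable of regular length $j$ for $j\geq1$. For $0\le l<t$ and $r\ge0$,
\[
F_{R_{l+rt}}=F_{R_l}F_{r\delta}+x^{\udim R_{l+1}}F_{R_{t-1}/R_{l+1}}F_{(r-1)\delta},
\]
where the last term is omitted if $l=t-1$.
\item Let $M$ be indecomposable of defect $-1$ and write $\udim M=\alpha+r\delta$ with $0\le\alpha\le\delta$. Then
\[
F_M=\begin{cases}
F_\alpha F_{r\delta}-x^\delta F_{(r-1)\delta}&\text{if $\delta-\alpha$ is injective,}\\
F_\alpha F_{r\delta}-x^{\tau^{-1}\alpha}F_{\delta-\tau^{-1}\alpha}F_{(r-1)\delta}&\text{otherwise.}
\end{cases}
\]
\item In the situation of Theorem B, $F_B=F_LF_N-x^{\udim\tau^{-1}L}F_{N/\tau^{-1}L}$.
\item The formulae in positive defect follow from $F_{M^*}(x)=x^{\udim M}F_M(x^{-1})$.
\end{enumerate}
\end{thmC}

\section{Schubert decompositions into affine spaces}

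\noindent
Sections \ref{reps} and \ref{cells} fix notation and state the standard facts that we use. Section \ref{sequences} contains the inductive step and section \ref{simples} the base case. Theorems A and B are proved in sections \ref{secsmall}--\ref{secpos}.

\subsection{Quiver representations}\label{reps}
The four leaves of $Q$ are its \emph{outer} vertices and the others are \emph{inner}. The minimal imaginary root $\delta$ has entry $1$ at the outer vertices and $2$ at the inner ones. Put $[M,N]=\dim\Hom(M,N)$, and let $\Sc{\udim M}{\udim N}=[M,N]-\dim\Ext(M,N)$ be the Euler form. The \emph{defect} of $M$ is $\Sc{\delta}{\udim M}=-\Sc{\udim M}{\delta}$. It is additive on exact sequences. A representation is \emph{thin} if all its vector spaces have dimension at most $1$. The projective $P_q$ at a vertex $q$ is thin and has defect $-\delta_q$.

The following facts are classical; see \cite{ASS,CB,DR}.
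\begin{enumerate}
\item[(R1)] The functor $\Ext=\Ext^1$ is right exact in both arguments. The spaces $\Hom(M,N)$ and $\Ext(M,N)$ are the kernel and cokernel of
\[
d_{M,N}:\bigoplus_{q}\Hom(M_q,N_q)\to\bigoplus_{v:p\to q}\Hom(M_p,N_q),\quad
\phi\mapsto(\phi_qM_v-N_v\phi_p)_v.
\]
The Auslander--Reiten translations satisfy
\[
\Ext(M,N)^*\cong\Hom(N,\tau M)\cong\Hom(\tau^{-1}N,M).
\]
The functor $\tau^{-1}$ is right exact. It annihilates the injectives and sends every other indecomposable to an indecomposable of the same defect. The dual statements hold for $\tau$.
\item[(R2)] An indecomposable is preprojective, regular or preinjective according as its defect lies in $\{-1,-2\}$, $\{0\}$ or $\{1,2\}$. There are no non-zero maps from a later to an earlier class in this list. Each positive real root is the dimension vector of exactly one indecomposable.
\item[(R3)] An indecomposable preprojective $M$ has $\End(M)=\CC$ and $\Ext(M,M)=0$, and $\udim M$ is a real root. The isomorphism classes of indecomposable preprojectives carry a partial order such that $M\prec\tau^{-1}M$, and $M\preceq N$ whenever $[M,N]\neq0$.
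\item[(R4)] The regular representations form an exact abelian subcategory, which is a direct sum of subcategories called \emph{tubes}. An indecomposable object of a tube has a unique composition series in the tube. The simple objects of a tube form one $\tau$-orbit and their dimension vectors add up to $\delta$. Their number is the \emph{rank} of the tube. There are three \emph{exceptional} tubes, of ranks $2$, $2$ and $n-2$. The other tubes have rank $1$ and are called \emph{homogeneous}.
\end{enumerate}
We use the following consequences of (R1) and (R2) freely. A non-zero subrepresentation of a preprojective is preprojective, so it has negative defect, and it is indecomposable if that defect is $-1$. A subrepresentation of a regular representation has defect at most $0$, with equality only if it is regular. Finally, $\Ext(P,R)=0$ if $P$ is preprojective and $R$ is regular.

\begin{lemma}\label{rankone}
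Let $L$ be indecomposable of defect $-1$.
\begin{enumerate}
\item A non-zero map from $L$ to a preprojective is injective.
\item A non-zero map from $L$ to a simple regular representation is either injective, or surjective with indecomposable kernel of defect $-1$.
\item We have $\sum_E[L,E]=1$, where $E$ runs through the simple objects of any one tube.
\end{enumerate}
\end{lemma}

\begin{proof}
If a map from $L$ is not injective, its kernel has defect at most $-1$, so its image has defect at least $0$. In (1) this is impossible. In (2) it forces the image to be regular, hence the whole target, and the kernel then has defect $-1$. The sum in (3) equals $\Sc{\udim L}{\delta}=1$.
\end{proof}

\subsection{Ordered bases and Schubert cells}\label{cells}
An \emph{ordered basis} of $M$ is a linearly ordered union $\cB$ of bases $\cB_q$ of the spaces $M_q$. For $\beta\subset\cB$, the \emph{Schubert cell} $C^M_\beta$ consists of the subrepresentations $U$ such that each $U_q$ has a basis of the form
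\begin{equation}\label{normal}
u_b=b+\sum_{c\in\cB_q\setminus\beta,\ c<b}w_{c,b}\,c\qquad(b\in\beta\cap\cB_q).
\end{equation}
The $w_{c,b}$ are determined by $U$, and the cell is cut out of the affine space with these coordinates by the conditions $M_v(U_p)\subset U_q$ for the arrows $v:p\to q$. The variety $\Gr_e(M)$ is the disjoint union of the cells with $|\beta\cap\cB_q|=e_q$ for all $q$.

\begin{df}
A subrepresentation $K\subset M$ is \emph{initial} if each $K_q$ is spanned by an initial segment of $\cB_q$.
\end{df}

Let $K$ be initial and $U\in C^M_\beta$. Then $U\cap K$ is spanned by the $u_b$ with $b\in\beta\cap K$. So whether $U\subset K$, and whether $K\subset U$, depends only on $\beta$. If $M$ is thin, every ordered basis is good and every subrepresentation is initial.

\subsection{Short exact sequences and Schubert cells}\label{sequences}
Consider a non-split exact sequence
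\begin{equation}\label{seq}
0\to X\to M\xrightarrow{\ \pi\ }S\to0\qquad\text{with}\qquad\dim\Ext(S,X)=1.
\end{equation}
By (R1) there are non-zero maps
\[
g:X\to\tau S\qquad\text{and}\qquad h:\tau^{-1}X\to S,
\]
each unique up to a scalar. Call a pair of subrepresentations $A\subset X$ and $V\subset S$ \emph{blocked} if $A\subset\ker g$ and $\im h\subset V$. The \emph{concatenation} of ordered bases $\cB'$ of $X$ and $\cB''$ of $S$ is the basis of $M$ consisting of $\cB'$ followed by a lift of $\cB''$. The next lemma adapts the reduction theorem of \cite{CEFR} to such bases.

\begin{lemma}\label{glue}\leavevmode
\begin{enumerate}
\item The fibre of the map $U\mapsto(U\cap X,\pi(U))$ over $(A,V)$ is empty if $(A,V)$ is blocked, and an affine space otherwise.
\item If $\cB'$ and $\cB''$ are good, and $\ker g$ and $\im h$ are initial, then the concatenation is good.
\end{enumerate}
\end{lemma}

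\begin{proof}
By (R1), $\Ext(S,X/A)\neq0$ if and only if $A\subset\ker g$, and $\Ext(V,X)\ne0$ if and only if $\im h\subset V$. The line $\Ext(S,X)$ maps onto both spaces. By right exactness, its quotient by the sum of the two kernels is $\Ext(V,X/A)$. Hence $(A,V)$ is blocked if and only if $\Ext(V,X/A)\neq0$.

Take any ordered bases $\cB'$ and $\cB''$. Their concatenation gives $M_q=X_q\oplus S_q$ and $M_v=\left(\begin{smallmatrix}X_v&\xi_v\\0&S_v\end{smallmatrix}\right)$. Let $\beta=\beta'\cup\beta''$ with $\beta'\subset\cB'$ and $\beta''\subset\cB''$. The coordinates $w_{c,b}$ in \eqref{normal} fall into three groups. Those with $b,c\in\cB'$ describe $A=U\cap X$, and those with $b,c\in\cB''$ describe $V=\pi(U)$. The others are all the matrix entries of the linear maps $\phi_q:V_q\to X_q/A_q$ whose graphs are the spaces $U_q/A_q$. The spaces $U_q$ form a subrepresentation if and only if $A\in C^X_{\beta'}$, $V\in C^S_{\beta''}$ and
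\begin{equation}\label{linear}
d_{V,X/A}(\phi)=\bar\xi,
\end{equation}
where $\bar\xi_v:V_p\to X_q/A_q$ is induced by $\xi_v$. This is a linear system for $\phi$ whose coefficients are polynomials in the coordinates of $(A,V)$. The class of $\xi$ spans $\Ext(S,X)$, so the class of $\bar\xi$ spans $\Ext(V,X/A)=\coker d_{V,X/A}$. Therefore \eqref{linear} is solvable if and only if $d_{V,X/A}$ is surjective, that is, if and only if $(A,V)$ is not blocked. This proves (1).

For (2), suppose that $C^M_\beta$ is not empty. Then $C=C^X_{\beta'}\times C^S_{\beta''}$ is an affine space and contains a pair that is not blocked. Since $\ker g$ and $\im h$ are initial, no pair in $C$ is blocked. So the matrix of \eqref{linear} is surjective at every point of $C$, and hence defines a split surjection of free modules over the polynomial ring $\CC[C]$. Thus \eqref{linear} has a polynomial solution, and the kernel of the matrix is a projective direct summand. Finitely generated projective modules over a polynomial ring over a field are free \cite{Qu,Su}. A solution and a basis of the kernel identify $C^M_\beta$ with the product of $C$ and an affine space.
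\end{proof}

\subsection{Simple regular representations}\label{simples}
The last step of the next proof is similar to the treatment of Dynkin type $D$ in \cite{Ma}.

\begin{lemma}\label{base}
Every simple regular representation $E$ has a good basis. If $E$ lies in an exceptional tube, then it is thin.
\end{lemma}

\begin{proof}
We may assume that $E$ is not thin. Let $v:p\to q$ be an arrow between inner vertices. The quotient $P_p/P_q$ is thin, has simple top and has defect $0$, so it is regular. A non-zero map from it to $E$ would be surjective, making $E$ thin. Hence $\ker E_v=\Hom(P_p/P_q,E)=0$. The same argument for the dual $E^*$ shows that $E_v$ is surjective. Since $\udim E\le\delta$, we can identify all inner spaces of $E$ with $\CC^2$ so that these maps $E_v$ are identities.

If $\tau E\not\cong E$, then $\udim\tau E\le\delta-\udim E$ is supported on the outer vertices. So $\tau E$ is the simple representation at a leaf, which is projective or injective. This is absurd, and the tube of $E$ is homogeneous.

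Use the same basis $b_1<b_2$ at all inner vertices. On a Schubert cell, each $U_q$ is either constant or spanned by $b_2+w_qb_1$ for a single coordinate $w_q$. An arrow $p\to q$ with a coordinate at both ends imposes $w_p=w_q$. Any other arrow imposes equations of degree at most $1$ in at most one coordinate. So the cell is empty or an affine subspace.
\end{proof}

\subsection{Representations of defect $0$ and $-1$}\label{secsmall}

\begin{prop}\label{small}
Let $\cT$ be a tube and $M$ an indecomposable. Assume either that $M$ lies in $\cT$, or that $M$ has defect $-1$ and $\cT$ is exceptional. Then $M$ has a good basis for which the kernel of every homomorphism from $M$ to an object of $\cT$ is initial.
\end{prop}

\begin{proof}
We use induction on $\dim M$. By (R4) or Lemma \ref{rankone}(3), there is, up to a scalar, exactly one non-zero map $f:M\to E$ to a simple object of $\cT$. Put $X=\ker f$.

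Every non-zero map $u:M\to R$ with $R\in\cT$ satisfies $\ker u\subset X$. Indeed, take the smallest term of a composition series of $R$ in $\cT$ that contains $u(M)$. Composing $u$ with the projection of this term onto its top factor gives a non-zero multiple of $f$.

If $X=0$, then $M$ equals $E$ or is thin by Lemma \ref{base}, and in both cases it has a good basis. The only kernels are $0$ and $M$, so we are done.

If $X\ne0$, then $f$ is surjective and $X$ satisfies the same hypothesis as $M$, by (R4) or Lemma \ref{rankone}(2). The sequence $\ses XME$ does not split, and $\dim\Ext(E,X)=[X,\tau E]\le1$. So it has the form \eqref{seq}. Choose a basis of $X$ by induction; then the kernel of $g:X\to\tau E$ is initial. Choose a good basis of $E$. The image of $h:\tau^{-1}X\to E$ is initial as well: either $E$ is thin, or $X$ is regular and $h$ is surjective. By Lemma \ref{glue}, the concatenation is good. For $u$ as above, $\ker u=\ker(u|_X)$ is initial in $X$, and hence in $M$.
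\end{proof}

\begin{rem}
The proof also lists the cells. For example, let $M$ lie in an exceptional tube and have regular composition factors $E_1,\dots,E_m$, from socle to top. Its non-empty cells correspond to the tuples of subrepresentations $V_j\subset E_j$ with $(V_{j-1},V_j)\neq(0,E_j)$ for $2\le j\le m$.
\end{rem}

\subsection{Representations of defect $-2$}\label{seclarge}

\begin{proof}[Proof of Theorem B]
The subrepresentations of $B$ of defect $-1$ are indecomposable and are determined up to isomorphism by their dimension vectors. So we can choose one, say $L$, that is maximal for $\preceq$. Put $N=B/L$ and $K=\tau^{-1}L$.

Suppose that $N$ has an indecomposable summand of defect at least $0$. Its preimage in $B$ has defect at least $-1$, hence exactly $-1$, and properly contains $L$. This contradicts maximality. So $N$ is preprojective of defect $-1$, and thus indecomposable.

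A non-zero map $K\to B$ would be injective by Lemma \ref{rankone}(1), again contradicting maximality. So $\Ext(B,L)=0$ by (R1), and $\CC=\End(L)$ maps onto $\Ext(N,L)$. As $B$ is indecomposable, $\ses LBN$ has the form \eqref{seq}. Both $g:L\to\tau N$ and $h:K\to N$ are injective by Lemma \ref{rankone}(1). We regard $K$ as a subrepresentation of $N$.

By Lemma \ref{glue} and Proposition \ref{small}, all assertions follow once we know that $R=N/K$ lies in a single exceptional tube, for then $N$ has a good basis for which $K$ is initial.

The defect of $R$ is $0$. It has no summand of positive defect, since the preimage of such a summand in $N$ would have defect at least $0$. So $R$ is regular. Moreover:
\begin{itemize}
\item $[K,R]=0$. As $\Ext(K,K)=0$, a map $K\to R$ lifts to $N$, and the lift is a multiple of $h$.
\item $[L,R]=0$. As $\Ext(L,K)^*\cong\Hom(\tau^{-2}L,L)=0$, a map $L\to R$ lifts to $L\to N$. This extends to $B\to N$ because $\Ext(N,N)=0$, and then lifts to $B\to B$ because $\Ext(B,L)=0$. The last map is a scalar, so the map $L\to N$ is zero.
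\end{itemize}
Let $E\subset R$ be simple regular. Then $[L,E]=0$ and $[L,\tau E]=[K,E]=0$. By Lemma \ref{rankone}(3), the tube of $E$ has a simple object other than $E$ and $\tau E$, so its rank is at least $3$. There is at most one such tube. Hence $R$ is zero or lies in that tube.
\end{proof}

\begin{rem}\label{counter}
In Theorems B and C(3) it is not enough to assume that $B$ is not projective. Orient $\widetilde D_6$ towards its middle vertex. The simple representations at the three inner vertices have defects $0$, $-2$ and $0$. The thin indecomposable supported on these three vertices has defect $-2$ and is not projective. But its dimension vector is not a sum of two dimension vectors of odd defect.
\end{rem}

\subsection{Positive defect and the proof of Theorem A}\label{secpos}

\begin{proof}[Proof of Theorem A]
Proposition \ref{small} covers the defects $0$ and $-1$. Let $M$ have defect $-2$. If $M_a\neq0$ for an outer vertex $a$, then $P_a$ embeds into $M$ by Lemma \ref{rankone}(1), and Theorem B applies. Otherwise $M$ is an indecomposable representation of a quiver of type $A$, so it is thin.

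If $M$ has positive defect, then it is the dual $Y^*$ of an indecomposable $Y$ of negative defect over the opposite quiver. Take a good basis of $Y$, and give $M$ the dual basis in the reverse order. If $U\subset Y$ has the basis \eqref{normal}, its annihilator has the basis $c^*-\sum_{b}w_{c,b}\,b^*$ for $c\notin\beta$, which is again of the form \eqref{normal}. So passing to annihilators maps the Schubert cells of $Y$ isomorphically onto those of $M$.
\end{proof}

\section{Generating functions of Euler characteristics}\label{fpoly}

\noindent
In this section we deduce Theorem C from Lemma \ref{glue}(1). Section \ref{recursions} establishes two recursions, and section \ref{formulae} solves them.

\subsection{Recursions along a tube}\label{recursions}
In Lemma \ref{glue}(1), the fibres have Euler characteristic $0$ over the blocked pairs and $1$ elsewhere. Computing Euler characteristics fibrewise gives, for every sequence \eqref{seq}, the multiplication formula of \cite{CEFR}:
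\begin{equation}\label{mult}
F_M=F_XF_S-x^{\udim\im h}F_{\ker g}F_{\coker h}.
\end{equation}

Fix a tube of rank $t$. Index its simple objects $t$-periodically by $j\in\ZZ$ so that $\tau E_j=E_{j-1}$, and put $e_j=\udim E_j$. Let $M_j$ be an indecomposable of defect $0$ or $-1$, and let $M_j\supset M_{j-1}\supset M_{j-2}$ have successive quotients $E_j$ and $E_{j-1}$. As in the proof of Proposition \ref{small}, the sequence $\ses{M_{j-1}}{M_j}{E_j}$ has the form \eqref{seq}. The map $g$ is surjective with kernel $M_{j-2}$, and so $h=\tau^{-1}g$ is surjective. By \eqref{mult}, the polynomials $f_i=F_{M_i}$ satisfy
\begin{equation}\label{step}
f_j=F_{E_j}f_{j-1}-x^{e_j}f_{j-2}.
\end{equation}
This is the recursion of Dupont's generalized Chebyshev polynomials \cite{Du}. The next lemma is a form of the difference property in \cite{DXX}; see also \cite{PS}.

\begin{lemma}\label{trace}
The simple objects of all homogeneous tubes have the same $F$-polynomial $F_\delta$. If Laurent polynomials $f_j$ satisfy \eqref{step} for $m<j\le m+2t$, then
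\[
f_{m+2t}=F_\delta f_{m+t}-x^\delta f_m.
\]
\end{lemma}

\begin{proof}
The recursion \eqref{step} has the transfer matrices $\left(\begin{smallmatrix}F_{E_j}&-x^{e_j}\\1&0\end{smallmatrix}\right)$. Their product over one period has determinant $x^\delta$, and its trace $\theta$ does not depend on where the period starts. By Cayley--Hamilton, the claimed identity holds with $\theta$ in place of $F_\delta$.

To find $\theta$, fix an outer vertex $a$. The indecomposable $L$ of dimension $\gamma=\udim P_a+3\delta$ has defect $-1$. Lemma \ref{rankone} yields, for some $m$, a chain $L=L_{m+2t}\supset\dots\supset L_{m-1}$ of indecomposables of defect $-1$ with $L_j/L_{j-1}\cong E_j$. Indeed, for $j\ge m$ the representation $L_j$ is too large to embed into $E_j$, and since the surjection $L_j\to E_j$ does not split, $[L_{j-1},\tau E_j]\neq0$. Thus $F_\gamma=\theta F_{\gamma-\delta}-x^\delta F_{\gamma-2\delta}$, which shows that $\theta$ does not depend on the tube. For a homogeneous tube, $\theta=F_{E_0}$.
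\end{proof}

By induction on $r$, a sequence with $y_r=F_\delta y_{r-1}-x^\delta y_{r-2}$ for $r\ge2$ satisfies
\begin{equation}\label{solve}
y_r=y_0F_{r\delta}+(y_1-F_\delta y_0)F_{(r-1)\delta}\qquad(r\geq0).
\end{equation}

\subsection{Explicit formulae}\label{formulae}

\begin{proof}[Proof of Theorem C]
(1) We may assume that $R_1=E_1$. For $i\le j$, let $F[i,j]$ be the $F$-polynomial of the indecomposable with regular composition factors $E_i,\dots,E_j$, from socle to top. Put $F[i,i-1]=1$ and $F[i,i-2]=0$. By \eqref{step}, $F[i,j]$ is the determinant of the tridiagonal matrix with diagonal $F_{E_i},\dots,F_{E_j}$, superdiagonal $x^{e_{i+1}},\dots,x^{e_j}$ and subdiagonal $1,\dots,1$. Expansion along the first row gives
\[
F[i,j]=F_{E_i}F[i+1,j]-x^{e_{i+1}}F[i+2,j]\qquad(i\le j).
\]
It follows that \eqref{step} holds for all $j\in\ZZ$ if we set
\[
f_j=F[1,j]\quad(j\ge-1),\qquad f_j=-x^{-(e_{j+2}+\dots+e_0)}F[j+2,-1]\quad(j\le-2).
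\]
By Lemma \ref{trace}, formula \eqref{solve} applies to $y_r=f_{l+rt}$, and
\[
y_1-F_\delta y_0=-x^\delta f_{l-t}=x^{e_1+\dots+e_{l+1}}F[l+2,t-1].
\]
This is the claim.

(2) Let $H$ be the simple object of a homogeneous tube. Lemma \ref{rankone} gives a chain $M=M_r\supset\dots\supset M_0$ of indecomposables of defect $-1$ with successive quotients $H$, and an embedding $g:M_0\to H$. Then $\udim M_0=\alpha$. We may assume that $r\ge1$. By \eqref{step}, formula \eqref{solve} applies to $y_j=F_{M_j}$, and \eqref{mult} for $\ses{M_0}{M_1}H$ gives
\[
y_1-F_\delta y_0=-x^{\udim\im h}F_{\coker h}.
\]
As a proper quotient of $H$, the representation $J=\coker g$ is preinjective. It has defect $1$, so it is the indecomposable of dimension $\delta-\alpha$. The map $\tau^{-1}g$ has cokernel $\tau^{-1}J\not\cong H$, so it is non-zero and we can take $h=\tau^{-1}g$. If $J$ is injective, then $h$ is surjective. Otherwise $\coker h=\tau^{-1}J$ is indecomposable, and $h$ is injective by Lemma \ref{rankone}(2), with image of dimension $\tau^{-1}\alpha$. These are the two cases of the claim.

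(3) Apply \eqref{mult} to $\ses LBN$, where $\ker g=0$ and $\im h=\tau^{-1}L$.

(4) Passing to annihilators identifies $\Gr_e(M)$ with $\Gr_{\udim M-e}(M^*)$.
\end{proof}

\end{document}
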